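\documentclass[bibliography=totoc]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\bR}{\mathbf R}
\newcommand{\bH}{\mathbf H}
\newcommand{\Facc}{F^{\mathrm{acc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Slice formulas for hypermaps with arbitrary topology and boundary conditions}
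\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albenque and Bouttier used two Laurent series, which count slices, to enumerate planar hypermaps with one or two monochromatic boundaries or with one Dobrushin boundary. We extend their formulas to every genus, every number of boundaries and every boundary condition, with no bound on face degrees.

In the planar case the answer is a closed formula in the same two series, and we also decompose all such hypermaps bijectively. In higher genus the formula involves a deformation of the slice series, whose coefficients we compute from the planar ones. The closed formulas are proved with Gaussian matrices.

When face degrees are bounded, we show that summing over any regular languages of boundary conditions gives an algebraic series, in every topology. This fails for context-free languages.
\end{abstract}

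\tableofcontents

\section{Introduction}

\subsection{Context and contributions}

A hypermap is a map whose faces are properly colored in black and white. Counting hypermaps by the degrees of the faces of each color amounts to solving the formal two-matrix model, which contains the Ising model on random maps \cite{DGZ95,BS02,Eyn16}. Albenque and Bouttier \cite{AB25} approached this problem by cutting hypermaps along directed geodesics into \emph{slices}. They expressed three generating functions in terms of the slice series $x(z)$ and $y(z)$: those of monochromatic disks, of monochromatic cylinders, and of Dobrushin disks, whose boundary changes color twice. They left more general boundary conditions to later work.

Several cases have been treated since. Bouttier, Eynard and Lejeune \cite{BEL26} used slices to count disks with four color changes, and announce a sequel on disks with more changes. They also counted disks with an arbitrary boundary and a marked vertex accessible from all the others. Baillard, Carrance and Eynard \cite{BCE26}, continuing \cite{BC21}, proved that the series of disks with an alternating boundary is algebraic. Chebasov \cite{Che26} solved the case of two alternating boundaries for planar constellations.

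There are also earlier results obtained from matrix models. For bounded degrees, Eynard and Orantin expressed disks with any fixed number of color changes through Dobrushin disks \cite{EO05}. For general topologies they gave a recursion by residues on the spectral curve \cite{EO08}. Eynard and Prats Ferrer \cite{EP06} reduced mixed traces to eigenvalue integrals by triangularization.

This paper removes the restrictions on topology and boundary conditions from the results of \cite{AB25}.
\begin{itemize}
\item Theorem~\ref{thm:planar} is a closed formula, in terms of $x(z)$ and $y(z)$, for planar hypermaps with any number of arbitrary boundaries. Theorem~\ref{thm:main} extends it to all genera. Unlike \cite{EO08}, these formulas need no recursion on the topology, no branch points and no degree bound.
\item Theorem~\ref{thm:bij} comes from a bijective decomposition of all planar hypermaps with boundaries. It extends the accessibility method of \cite{BEL26} to any number of boundaries and of color changes.
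\item Theorem~\ref{thm:alg} gives algebraicity for all rational boundary conditions in every topology. The alternating disk of \cite{BCE26} is one instance.
\end{itemize}

\subsection{Hypermaps and boundary words: basic definitions}

A \emph{directed map} is a finite connected graph with directed edges, cellularly embedded in a closed oriented surface and considered up to orientation-preserving homeomorphism. A face is \emph{rooted} if one of its corners is marked. To read the \emph{word} of a rooted face, start at that corner and follow the contour with the face on the right. Write $X$ for each edge followed forward and $Y$ for each edge followed backward. Every edge thus has an $X$-side and a $Y$-side.

A \emph{hypermap with boundary words} $w_1,\dots,w_n$, $n\geq1$, is a directed map with $n$ distinct numbered rooted faces having these words, in which every other face has word $X^d$ or $Y^d$ for some $d\geq1$. These other faces are the white and black \emph{inner faces}, and they receive weights $t^\circ_d$ and $t^\bullet_d$. Each vertex receives a weight $t$. Monochromatic boundaries have words $X^p$ or $Y^p$, and Dobrushin boundaries have words $X^pY^q$.

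Let $F_g(w_1,\dots,w_n)$ be the generating function in genus $g$, and set
\[
F(w_1,\dots,w_n):=\sum_{g\geq0}\hbar^{2g}F_g(w_1,\dots,w_n).
\]
This is a formal power series in the face weights with coefficients in $\Q[t,\hbar]$. The empty word $\varnothing$ occurs only for the map with one vertex and no edge, so that $F_0(\varnothing)=t$.

Let $\xi,\eta$ be commuting variables. If $w$ has $p$ letters $X$ and $q$ letters $Y$, we write $\bar w:=\xi^p\eta^q$. For a family $(f_i)$ of polynomials in $\xi,\eta$, we write $f_B:=\prod_{i\in B}f_i$.

\subsection{Generating functions: an overview of the results}

Set $V(\xi,\eta):=\sum_{d\geq1}(t_d^\circ\xi^d+t_d^\bullet\eta^d)/d$, with partial derivatives $V_\xi,V_\eta$. The slice series $x(z)=\sum_{k\geq-1}a_kz^{-k}$ and $y(z)=\sum_{k\geq-1}b_kz^k$ of \cite{AB25} are the unique solution of
\begin{equation}\label{eq:slices}
x=tz+\big[V_\eta(x,y)\big]_{\leq1},\qquad y=z^{-1}+\big[V_\xi(x,y)\big]_{\geq0},
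\end{equation}
where the brackets keep the indicated powers of $z$. The planar formula has three ingredients.

\paragraph{Trees.} For $k\geq2$ and $f_1,\dots,f_k\in\Q[\xi,\eta]$, set
\begin{equation}\label{eq:T0}
\cT_0(f_1,\dots,f_k):=\sum_{\Gamma}\ \sum_{(h_e)}\ \prod_{e\in\Gamma}h_e\ \prod_{i=1}^k\partial_t^{\deg(i)-1}[z^{r_i}]f_i(x(z),y(z)).
\end{equation}
Here $\Gamma$ runs over the trees with vertex set $\{1,\dots,k\}$, and each edge $e$ carries an integer $h_e\geq1$. The exponent $r_i$ is the sum of the $h_e$ over edges joining $i$ to a smaller vertex, minus their sum over edges joining $i$ to a larger one. For one argument, define $\cT_0$ linearly by
\begin{equation}\label{eq:mpq}
\cT_0(\xi^p\eta^q):=m_{p,q}:=\frac1{(p+1)(q+1)}\sum_{h\in\Z}h\,\big([z^h]x^{p+1}\big)\big([z^{-h}]y^{q+1}\big).
\end{equation}

\paragraph{Merging.} Given $f_1,\dots,f_m$ and a set $B$ of indices with maximum $r$, put
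\[
f^0_{[B]}:=f_r\quad\text{if }|B|=1,\qquad
f^0_{[B]}:=\partial_\eta^{|B|-2}\Big(\partial_\eta f_r\prod_{i\in B\setminus\{r\}}\partial_\xi f_i\Big)\quad\text{otherwise}.
\]
Summing over the set partitions of $\{1,\dots,m\}$, with blocks listed by increasing maxima, define
\begin{equation}\label{eq:M0}
\cM_0(f_1,\dots,f_m):=\sum_{\{B_1,\dots,B_k\}}\cT_0\big(f^0_{[B_1]},\dots,f^0_{[B_k]}\big).
\end{equation}
We will see that $\cM_0$ is symmetric in its arguments.

\paragraph{Skeletons.} Take $n$ polygons whose directed sides spell $w_1,\dots,w_n$. A \emph{matching} $\pi$ is a possibly empty set of disjoint pairs, each made of an $X$-side and a $Y$-side. Shrink every unpaired side to a point, and glue the paired sides so that their directions agree. This gives a directed graph $G_\pi$ with $|\pi|$ edges and, say, $\nu(\pi)$ vertices. For a vertex $v$, let $w_v$ be the cyclic word of the sides shrunk to $v$, and let $f_v:=\bar w_v$.

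A \emph{skeleton} is a pair $(\pi,\tau)$, where $\tau$ is a partition of the vertices of $G_\pi$ such that merging each block into one vertex makes $G_\pi$ connected. Its genus $g(\pi,\tau)$ is defined by
\begin{equation}\label{eq:genus}
2g(\pi,\tau)=2-n+|\pi|+\nu(\pi)-2|\tau|.
\end{equation}
It is a nonnegative integer, by Lemma~\ref{lem:genus}.

For a nonempty directed graph $G$, let $\Omega_G(N)$ count the maps from its vertices to $\{1,\dots,N\}$ that increase strictly along every edge. This is a polynomial in $N$ without constant term, the strict order polynomial. If $G$ has $\nu$ vertices, we set
\[
\vol(G):=[N^\nu]\,\Omega_G(N),\qquad \phi(G):=[N^1]\,\Omega_G(N).
\]
Thus $\nu!\vol(G)$ is the number of linear extensions of $G$.

\begin{theorem}[Planar hypermaps]\label{thm:planar}
For all nonempty words $w_1,\dots,w_n$,
\begin{equation}\label{eq:planar}
F_0(w_1,\dots,w_n)=\sum_{(\pi,\tau):\ g(\pi,\tau)=0}\vol(G_\pi)\prod_{C\in\tau}\cM_0(f_v:v\in C).
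\end{equation}
If all boundaries are monochromatic and the black ones are listed first, then
\begin{equation}\label{eq:mono}
F_0(w_1,\dots,w_n)=\cT_0(\bar w_1,\dots,\bar w_n).
\end{equation}
\end{theorem}

The cases $n=1,2$ of \eqref{eq:mono} are the disk and cylinder formulas of \cite{AB25}. For $n\geq3$ it is a subtraction-free analogue, for all hypermaps, of the Collet--Fusy formula for constellations \cite{CF12}.

For a disk, the skeletons of genus $0$ are the noncrossing matchings, with $\tau$ made of singletons. Then $G_\pi$ is a tree and \eqref{eq:planar} reads
\begin{equation}\label{eq:disk}
F_0(w)=\sum_{\pi\text{ noncrossing}}\vol(G_\pi)\prod_v\cT_0(f_v).
\end{equation}
For example, $F_0(XYXY)=m_{2,2}+2t\,m_{1,1}+\frac23t^3$. For $w=X^pY^q$, each $G_\pi$ is a directed path, with $\vol(G_\pi)=1/\nu(\pi)!$. Summing over $p,q$ then gives the exponential formula of \cite{AB25} for Dobrushin disks.

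\paragraph{Arbitrary genus.} Let $\cL$ be the space of power series in the face weights with coefficients in $\Q[t,\hbar,z^{\pm1}]$, with the associative product
\[
\big(a(t)z^h\big)\star\big(b(t)z^k\big):=a(t)\,b(t-h\hbar)\,z^{h+k}.
\]
Given $\sx,\sy\in\cL$, let $f\mapsto\hat f$ be the linear map sending $\xi^p\eta^q$ to $\sy^{\star q}\star\sx^{\star p}$. The \emph{deformed slice series} are the unique solution, order by order in the face weights, of
\begin{equation}\label{eq:qslices}
\sx=tz+\big[\widehat{V_\eta}\big]_{\leq1},\qquad \sy=z^{-1}+\big[\widehat{V_\xi}\big]_{\geq0}.
\end{equation}
They reduce to $x,y$ at $\hbar=0$.

Let $E_i$ be the shift $t\mapsto t+\hbar$ acting on the $i$-th factor of a product, and set
\[
\nabla_i:=\frac{E_i-1}{\hbar},\qquad K_{ij}:=\sum_{h\geq1}\Big(\frac{z_i}{z_j}\Big)^h\sum_{r=1}^hE_i^{-r}E_j^{h-r}.
\]
For $k\geq2$, we sum over the connected simple graphs $\Gamma$ on $\{1,\dots,k\}$, with $|\Gamma|$ edges:
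\begin{equation}\label{eq:T}
\cT(f_1,\dots,f_k):=\sum_\Gamma\hbar^{2(|\Gamma|-k+1)}[z_1^0\cdots z_k^0]\prod_{\{i<j\}\in\Gamma}K_{ij}\ \prod_{i=1}^k\nabla_i^{\deg(i)-1}\hat f_i(z_i).
\end{equation}
For $k=1$, we set $\cT(f):=\cT(\eta,\tilde f)-\cT(\tilde f,\eta)$, where $\tilde f:=\int_0^\xi f\,d\xi$.

Next, let $q_{ij}:=\exp(-\hbar\,\partial_{\xi_i}\partial_{\eta_j})$ and
\begin{equation}\label{eq:merge}
f_{[B]}:=\hbar^{1-|B|}\sum_H\ \prod_{(i,j)\in H}(1-q_{ij})\prod_{(i,j)\notin H}q_{ij}\ \prod_{i\in B}f_i(\xi_i,\eta_i)\Big|_{\xi_i=\xi,\ \eta_i=\eta}.
\end{equation}
Here $(i,j)$ ranges over ordered pairs of distinct elements of $B$, and $H$ over the directed graphs on $B$ in which every vertex has a directed path to $\max B$. Such a graph has at least $|B|-1$ edges, so $f_{[B]}$ is polynomial in $\hbar$. Finally, define $\cM$ as in \eqref{eq:M0}, using $\cT$ and $f_{[B]}$.

\begin{theorem}[All topologies]\label{thm:main}
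For all nonempty words $w_1,\dots,w_n$,
\begin{multline}\label{eq:main}
F(w_1,\dots,w_n)=\sum_{(\pi,\tau)}\ \sum_{\rho\leq\tau}\hbar^{2g(\pi,\tau)-\nu(\pi)+|\rho|}\,\vol(G_\pi/\rho)\prod_{B\in\rho}\phi(G_\pi[B])\\
\times\prod_{C\in\tau}\cM(f_B:B\in\rho,\ B\subseteq C).
\end{multline}
The sums run over all skeletons and all partitions $\rho$ refining $\tau$. The graph $G_\pi[B]$ is the subgraph induced on $B$, and $G_\pi/\rho$ is obtained by merging each block of $\rho$ and deleting loops. No term has a negative power of $\hbar$.

If all boundaries are monochromatic and the black ones are listed first, then $F(w_1,\dots,w_n)=\cT(\bar w_1,\dots,\bar w_n)$.
\end{theorem}

Proposition~\ref{prop:expand} computes the $\hbar$-expansion of $\sx,\sy$ from $x,y$ without any division. It has the following consequence.

\begin{corollary}\label{cor:poly}
If face degrees are bounded, then $F_g(w_1,\dots,w_n)$ is a polynomial over $\Q$ in the face weights and the series $\partial_t^ja_k,\partial_t^jb_k$. For $g=0$ the face weights are not needed, and $j\leq\max(0,n-2)$ suffices.
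\end{corollary}

\paragraph{A bijective decomposition.} Following \cite{BEL26}, a map is \emph{accessibly pointed} if it has a marked vertex that can be reached from every vertex by a directed path. Let $\Facc(w_1,\dots,w_n)$ count accessibly pointed planar hypermaps, with no weight on the marked vertex. These give a combinatorial meaning to $\cM_0$.

\begin{theorem}\label{thm:bij}
For all nonempty words $w_1,\dots,w_n$,
\begin{align}
\Facc(w_1,\dots,w_n)&=\partial_t\cM_0(\bar w_1,\dots,\bar w_n),\label{eq:acc}\\
F_0(w_1,\dots,w_n)&=\sum_{(\pi,\tau):\ g(\pi,\tau)=0}\ \int\prod_{C\in\tau}\Facc(w_v:v\in C)\big|_{t=s_C}\,ds_C.\label{eq:int}
\end{align}
The integral is over the $s\in[0,t]^\tau$ such that $s_C>s_{C'}$ whenever an edge of $G_\pi$ goes from $C$ to $C'$.
\end{theorem}

\paragraph{Algebraicity.} Let $\K$ be a field of characteristic zero. A noncommutative series $R=\sum_wR_w\,w$ over $\K$ is \emph{rational} if $R_w=\alpha\,\mu(w)\,\beta$, where $\alpha$ is a row vector, $\beta$ is a column vector, and $\mu$ is a morphism from words to square matrices. The sum of the words of a regular language is rational. We extend $F_g$ multilinearly to series. This gives elements of $\K[[t,t_d^\circ,t_d^\bullet]]$, because Euler's formula fixes the number of edges for each monomial.

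\begin{theorem}\label{thm:alg}
Suppose that $t_d^\circ=t_d^\bullet=0$ for $d>\Delta$. For all $g\geq0$, $n\geq1$ and all rational $R_1,\dots,R_n$, the series $F_g(R_1,\dots,R_n)$ is algebraic over $\K(t,t_1^\circ,\dots,t_\Delta^\circ,t_1^\bullet,\dots,t_\Delta^\bullet)$.
\end{theorem}

Perimeter variables may be included in $\K$. For instance, $R_i=\sum_ku_i^kw_i^k$ describes periodic boundaries with arbitrary periods $w_i$.

\subsection{Outline}

Section~\ref{sec:slices} contains the bijective arguments. Section~\ref{sec:deformed} studies the deformed slice series. Section~\ref{sec:general} proves Theorems~\ref{thm:planar} and~\ref{thm:main} and completes the proof of Theorem~\ref{thm:bij}. Section~\ref{sec:alg}, which can be read independently, proves Theorem~\ref{thm:alg}. Section~\ref{sec:conc} lists what remains open, and Appendix~\ref{app} contains a computation on closed walks.

\section{Slices with mixed faces}\label{sec:slices}

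We first encode accessibly pointed planar hypermaps by trees that obey the slice recursion. We then cut an arbitrary planar hypermap into accessibly pointed ones.

\subsection{Accessibly pointed hypermaps}

The idea is to treat the boundaries $w_2,\dots,w_n$ like inner faces.

\begin{proposition}\label{prop:acc}
Let $x_\epsilon,y_\epsilon$ solve \eqref{eq:slices} with $V$ replaced by $V^\epsilon:=V+\sum_{i=2}^n\epsilon_i\bar w_i$, where the $\epsilon_i$ are formal variables. Then
\[
\Facc(w_1,\dots,w_n)=[\epsilon_2\cdots\epsilon_n][z^0]\,\bar w_1(x_\epsilon,y_\epsilon).
\]
\end{proposition}

\begin{proof}
Consider planar directed maps with a root face of word $w_1$ and arbitrary other faces. Give each other face its weight as an inner face (zero if it is not monochromatic), plus $\epsilon_i$ for each corner from which it reads $w_i$, for $i\geq2$. Extracting $\epsilon_2\cdots\epsilon_n$ leaves exactly the hypermaps we want.

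\emph{Polygon trees.} A polygon tree consists of a root polygon of word $w_1$ and further polygons, glued $X$-side to $Y$-side in a tree pattern. Unglued sides are \emph{free}. A free $X$-side has charge $1$ and weight $tz$, and a free $Y$-side has charge $-1$ and weight $z^{-1}$. Call the polygon tree \emph{admissible} if every subtree attached to an $X$-side of its parent has total charge at most $1$, and every subtree attached to a $Y$-side has total charge at least $0$.

An $X$-side of a parent is either free or glued to a $Y$-side of a child. Polygons with a distinguished $Y$-side are counted, according to their other sides, by $V^\epsilon_\eta$. The same holds with the letters exchanged. Hence the possible continuations behind an $X$-side and a $Y$-side are counted by $x_\epsilon$ and $y_\epsilon$. Admissible polygon trees of charge $0$ are therefore counted by $[z^0]\bar w_1(x_\epsilon,y_\epsilon)$.

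\emph{Cutting.} Take a planar directed map with a spanning tree directed towards a vertex, and let $d$ be the depth in this tree. Cutting along the tree gives a polygon tree whose free sides form the contour of the spanning tree. Along this contour, $d$ decreases by $1$ at each $X$ and increases by $1$ at each $Y$, so the charge is $0$. Conversely, a cyclic word of charge $0$ is the contour of exactly one plane tree directed towards a vertex: each $Y$ must be glued to the next $X$ that restores the previous depth. Cutting is thus a bijection onto polygon trees of charge $0$. It gives a weight $t$ to each unmarked vertex.

For an edge $e$ from $u$ to $v$ outside the spanning tree, define its \emph{slack} $\delta(e):=1+d(v)-d(u)$. If the parent polygon carries the $X$-side of $e$, the subtree behind $e$ has charge $1-\delta(e)$. Otherwise it has charge $\delta(e)-1$. Admissibility therefore means $\delta(e)\geq0$ in the first case and $\delta(e)\geq1$ in the second.

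\emph{Uniqueness.} It remains to show that an accessibly pointed map has exactly one admissible spanning tree directed towards its marked vertex. Choose a real function $\omega$ on edges with circulation $1$ around every non-root face, counting $Y$-sides positively and $X$-sides negatively. One is found by solving from the leaves of a dual spanning tree. Give each edge the length $1+\varepsilon\omega(e)$, with $\varepsilon>0$ small.

For any spanning tree directed towards the marked vertex, the slack for these lengths is $\delta(e)+\varepsilon\omega'(e)$. Here $\omega'$ differs from $\omega$ by a gradient and vanishes on the tree. Sum its circulations over the $m\geq1$ polygons behind $e$. This gives $\omega'(e)=m$ in the first case above and $\omega'(e)=-m$ in the second. So the perturbed slack never vanishes outside the tree, and the tree is admissible if and only if all perturbed slacks are nonnegative. This says that it is a shortest-path tree for the perturbed lengths.

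A shortest-path tree exists by accessibility. By the above, it consists of exactly the edges with zero slack for the perturbed distance to the marked vertex. It is therefore unique.
\end{proof}

\begin{remark}[Connection with earlier bijections]
The subtrees play the role of the elementary slices of \cite{AB25}, and the case $n=1$ is \cite[Theorem~1]{BEL26}. A related encoding of accessible maps, by mobiles with blocked edges, is given in \cite{BDG07}. The perturbation that selects extremal geodesics is borrowed from \cite{EFL18}.
\end{remark}

\subsection{Arbitrary planar hypermaps}

We begin with a bound on the genus of a skeleton.

\begin{lemma}\label{lem:genus}
Let $(\pi,\tau)$ be a skeleton, and let $\rho\leq\tau$ have blocks that are connected in $G_\pi$. Then $g(\pi,\tau)$ is an integer and $g(\pi,\tau)\geq\nu(\pi)-|\rho|\geq0$. If $g(\pi,\tau)=0$, every block of $\tau$ has at most $n$ elements.
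\end{lemma}

\begin{proof}
The graph $G_\pi$ is a disjoint union of, say, $c\leq n$ maps with $n$ faces in all. If $\gamma$ is their total genus, then $\nu(\pi)-|\pi|+n=2c-2\gamma$. Hence
\[
g(\pi,\tau)=\gamma+\nu(\pi)-(c+|\tau|-1).
\]
Form the bipartite multigraph whose nodes are the components of $G_\pi$ and the blocks of $\tau$, with one edge for each block of $\rho$. It is connected, so $|\rho|\geq c+|\tau|-1$, which gives the inequality. If $g(\pi,\tau)=0$ and $\rho$ consists of singletons, this multigraph is a tree. Each block of $\tau$ then meets each component at most once.
\end{proof}

\begin{proof}[Proof of \eqref{eq:int}]
We argue coefficientwise in the face weights, with $t>0$ real. Produce the vertex weights by giving each vertex a label in $[0,t]$, under Lebesgue measure. We may assume that the labels are distinct.

Let $\ell(u)$ be the largest label that can be reached from $u$ by a directed path, possibly of length zero. The function $\ell$ weakly decreases along edges, so it is constant around inner faces. The edges along which it decreases strictly thus have both sides on boundaries, and they form a matching $\pi$.

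Delete these edges. If $\ell(u)=s$, a directed path from $u$ to the vertex labeled $s$ stays in the level set $\{\ell=s\}$. So the remaining components are the level sets, and each is accessibly pointed at its largest label. Their non-inner faces correspond to the vertices $v$ of $G_\pi$ and have words $w_v$, which we root by a fixed rule. Let $\tau$ group these faces by component. Then $(\pi,\tau)$ is a skeleton. By Euler's formula and \eqref{eq:genus}, the genus of the hypermap is $g(\pi,\tau)$ plus the genera of the components, so all of these vanish.

Conversely, take a skeleton of genus $0$ and a point $s$ of the integration domain. For each $C\in\tau$, take an accessibly pointed planar hypermap with words $(w_v)_{v\in C}$, whose marked vertex has label $s_C$ and whose other labels lie in $[0,s_C)$. Inserting the edges of $\pi$ gives a planar hypermap with $\ell=s_C$ on the piece $C$. The two constructions are inverse to each other. Integrating over the labels gives \eqref{eq:int}.
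\end{proof}

\section{Deformed slices}\label{sec:deformed}

In Section~\ref{sub:mat} we realize $\sx,\sy$ as the recurrence matrices of biorthogonal polynomials. This is the classical method for the two-matrix model \cite{DGZ95}, and we include the short argument. In Section~\ref{sub:exp} we expand $\sx,\sy$ in powers of $\hbar$.

\subsection{Matrix realization}\label{sub:mat}

Fix a real $\hbar>0$. To $A\in\cL$ associate the matrix
\[
A_{ij}:=\big([z^{i-j}]A\big)\big|_{t=i\hbar},\qquad i,j\in\Z.
\]
The product $\star$ becomes the matrix product. Let $\cL^+$ be the set of $A$ such that $A_{ij}=0$ whenever $j<0\leq i$. This subalgebra contains $tz$ and $z^{-1}$ and is stable under truncation in $z$, so it contains $\sx$ and $\sy$. On $\cL^+$, restriction to indices $i,j\geq0$ preserves products.

We write $f(\lambda)$ for $f(\lambda,\bar\lambda)$ and define, as a formal series in the face weights,
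\[
\cI(f):=\frac1{\pi\hbar}\int_{\mathbb C}f(\lambda)\,e^{(V(\lambda)-|\lambda|^2)/\hbar}\,d^2\lambda.
\]
At zero weights, $\cI(\eta^i\xi^j)=\delta_{ij}\,i!\,\hbar^i$. Hence there are unique polynomials $Q_i(\eta)$, monic of degree $i$, and $P_j(\xi)$, of degree $j$, such that $\cI(Q_iP_j)=\delta_{ij}$.

\begin{proposition}\label{prop:mat}
For all $f$ and all $i,j\geq0$, we have $\cI(Q_ifP_j)=\hat f_{ij}$. The same holds if $V$ is replaced throughout by $V^\epsilon$. For the potential $V$ itself, we also have
\begin{equation}\label{eq:ccr}
\sy\star\sx-\sx\star\sy=\hbar.
\end{equation}
\end{proposition}

\begin{proof}
Write $\langle f\rangle_{ij}:=\cI(Q_ifP_j)$. Then
\[
\xi P_j=\sum_{i\leq j+1}P_i\,\langle\xi\rangle_{ij},\qquad \eta Q_i=\sum_{j\leq i+1}\langle\eta\rangle_{ij}\,Q_j,\qquad \langle\eta\rangle_{i,i+1}=1,
\]
and the other entries of $\langle\xi\rangle$ and $\langle\eta\rangle$ vanish. It follows that $\langle\xi^p\eta^q\rangle=\langle\eta\rangle^q\langle\xi\rangle^p$. Integration by parts gives
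\begin{equation}\label{eq:ibp}
\langle\xi-V_\eta\rangle_{ij}=\hbar\,\cI(Q_i'P_j),\qquad \langle\eta-V_\xi\rangle_{ij}=\hbar\,\cI(Q_iP_j').
\end{equation}
The first quantity equals $i\hbar\,\delta_{i,j+1}$ for $i\leq j+1$, and the second vanishes for $i\geq j$. These relations are the matrix form of \eqref{eq:qslices}, and they determine both matrices order by order. This proves the first claim. The argument applies equally to $V^\epsilon$.

By \eqref{eq:ibp}, $\langle\eta-V_\xi\rangle$ is the matrix of $\hbar\partial_\xi$ in the basis $(P_j)$, while $\langle\xi\rangle$ is that of multiplication by $\xi$. Their commutator is $\hbar$. As $V_\xi$ does not depend on $\eta$, the matrix $\langle V_\xi\rangle$ commutes with $\langle\xi\rangle$. So \eqref{eq:ccr} holds for the entries with $i,j\geq0$, for every $\hbar>0$. It holds in $\cL$ by polynomiality.
\end{proof}

From \eqref{eq:ccr} we get the usual reordering rule
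\begin{equation}\label{eq:reorder}
\hat f_1\star\hat f_2=\widehat{f_1\diamond f_2},\qquad f_1\diamond f_2:=\sum_{k\geq0}\frac{(-\hbar)^k}{k!}\,\partial_\xi^kf_1\,\partial_\eta^kf_2.
\end{equation}

\subsection{Expansion in terms of planar slices}\label{sub:exp}

In this subsection, a dot denotes $\partial_t$ and a prime denotes $z\partial_z$. Write $\sx=\sum_m\hbar^mx_m$ and $\sy=\sum_m\hbar^my_m$. Since $A\star B=\sum_k\frac{(-\hbar)^k}{k!}\big((z\partial_z)^kA\big)\big(\partial_t^kB\big)$, we have for $m\geq1$
\[
[\hbar^m]\widehat{V_\eta}=V_{\eta\eta}(y)\,y_m+\alpha_m,\qquad [\hbar^m]\widehat{V_\xi}=V_{\xi\xi}(x)\,x_m+\beta_m.
\]
Here $\alpha_m,\beta_m$ involve only the face weights and the $x_l,y_l$ with $l<m$, together with their derivatives.

\begin{proposition}\label{prop:expand}
For $m\geq1$, we have $x_m=\theta x'-\psi\dot x$ and $y_m=\theta y'-\psi\dot y$, where
\[
\theta=[\alpha_m\dot y]_{\leq0}-[\beta_m\dot x]_{\geq1},\qquad \psi=[\alpha_my']_{\leq0}-[\beta_mx']_{\geq1}.
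\]
\end{proposition}

\begin{proof}
At first order in $\hbar$, \eqref{eq:ccr} reads $x'\dot y-\dot xy'=1$. So the expressions for $x_m,y_m$ hold with $\theta:=x_m\dot y-\dot xy_m$ and $\psi:=x_my'-x'y_m$, and we must identify these two series.

Let $u:=x-V_\eta(y)$ and $u_m:=x_m-V_{\eta\eta}(y)y_m$. Then $\theta=u_m\dot y-\dot uy_m$ and $\psi=u_my'-u'y_m$. By \eqref{eq:qslices}, the series $u$, $u_m-\alpha_m$, $y_m$ and $y$ contain only powers of $z$ at least $1$, $2$, $0$ and $-1$ respectively. This gives $[\theta]_{\leq0}$ and $[\psi]_{\leq0}$.

Likewise, let $v:=y-V_\xi(x)$ and $v_m:=y_m-V_{\xi\xi}(x)x_m$. Then $\theta=x_m\dot v-\dot xv_m$ and $\psi=x_mv'-x'v_m$. The series $v$ and $v_m-\beta_m$ contain only negative powers of $z$, while $x$ and $x_m$ contain only powers at most $1$. This gives $[\theta]_{\geq1}$ and $[\psi]_{\geq1}$.
\end{proof}

\section{Hypermaps of arbitrary topology via skeletons}\label{sec:general}

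We write $F$ as a cumulant of traces of a Gaussian matrix. Section~\ref{sub:skel} reduces it to cumulants of eigenvalue sums, and Section~\ref{sub:eig} identifies these with $\cM$.

Fix $\hbar>0$ and an integer $N\geq1$, and set $t=N\hbar$. It suffices to prove our formulas for these values, since their coefficients are polynomials in $t$ and $\hbar^{\pm1}$. Let $Z$ be an $N\times N$ matrix of independent centered complex Gaussian entries with $\EE|Z_{ij}|^2=\hbar$. Let $\lambda_1,\dots,\lambda_N$ be its eigenvalues, and set
\[
S(f):=\sum_{k=1}^Nf(\lambda_k),\qquad \EE_V[\,\cdot\,]:=\frac{\EE[\,\cdot\;e^{S(V)/\hbar}]}{\EE[e^{S(V)/\hbar}]},
\]
the latter as a formal series in the face weights. Let $\kappa$ denote joint cumulants under $\EE_V$, and write $\Tr w$ for $\Tr w(Z,Z^*)$.

We have $S(\xi^d)=\Tr X^d$ and $S(\eta^d)=\Tr Y^d$. Wick's formula expands a cumulant of traces over connected gluings of polygons, $X$-side to $Y$-side. There is a factor $N$ per vertex, $\hbar$ per edge and $\hbar^{-1}$ per inner face. Euler's formula then gives the standard identity (see \cite{DGZ95,Eyn16})
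\begin{equation}\label{eq:wick}
\kappa(\Tr w_1,\dots,\Tr w_n)=\hbar^{n-2}F(w_1,\dots,w_n).
\end{equation}

We also use the Schur decomposition of the Ginibre ensemble \cite[Sections~6.3--6.4]{HKPV09}. Up to unitary conjugation, $Z$ has the law of $D+\Theta$, where:
\begin{itemize}
\item $D=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ has density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_ie^{-|\lambda_i|^2/\hbar}$;
\item $\Theta$ is strictly upper triangular and independent of $D$, with independent centered complex Gaussian entries of variance $\hbar$.
\end{itemize}

\subsection{Removing the triangular part}\label{sub:skel}

Let $\Phi(\lambda_1,\dots,\lambda_N)$ be the expectation of $\prod_i\Tr w_i$ over $\Theta$, for $Z=D+\Theta$ with $D$ fixed.

\begin{proposition}\label{prop:Phi}
Summing over all matchings $\pi$ and all partitions $\rho$ of the vertices of $G_\pi$, we have
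\[
\Phi=\sum_{\pi,\rho}\hbar^{|\pi|}\vol(G_\pi/\rho)\prod_{B\in\rho}\phi(G_\pi[B])\,S(f_B).
\]
\end{proposition}

\begin{proof}
Expand the traces, with one index for each polygon corner. A side that takes an entry of $D$ forces its two indices to agree. Wick's formula pairs the other sides, and an entry of $\Theta$ forces the index to increase along its side. Hence
\begin{equation}\label{eq:Phi}
\Phi=\sum_\pi\hbar^{|\pi|}\sum_c\prod_vf_v(\lambda_{c(v)}),
\end{equation}
where $c$ runs over the maps counted by $\Omega_{G_\pi}(N)$.

\emph{The function $\Phi$ is symmetric.} The matrices
\[
\begin{pmatrix}\lambda_k&\theta\\0&\lambda_{k+1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\lambda_{k+1}&\theta\\0&\lambda_k\end{pmatrix}
\]
are unitarily conjugate. Indeed, a Schur form exists for either order of the eigenvalues, the Frobenius norm fixes $|\theta|$, and a diagonal conjugation adjusts the phase. Condition on $\theta=\Theta_{k,k+1}$ and apply this conjugation to $D+\Theta$. It exchanges $\lambda_k$ and $\lambda_{k+1}$. It acts unitarily on the other entries above the diagonal, so it preserves their law.

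\emph{It is a polynomial in the sums $S(f)$.} Group the maps $c$ by their ordered level sets. Then $\Phi$ is a linear combination, with coefficients independent of $N$, of sums $\sum_{i_1<\dots<i_k}f_{B_1}(\lambda_{i_1})\cdots f_{B_k}(\lambda_{i_k})$. Averaging over permutations of the $\lambda_i$ leaves $\Phi$ unchanged and turns each such sum into $1/k!$ times a sum over distinct indices. By inclusion--exclusion,
\[
\Phi=\sum_{k\geq1}\Lambda_k(S,\dots,S).
\]
Here $S$ is viewed as a linear form on polynomials, with $S(1)=N$. Each $\Lambda_k$ is symmetric, $k$-linear and independent of $N$.

\emph{Identification of $\Lambda_k$.} Let $D$ consist of $n_1$ copies of $\zeta_1$, followed by $n_2$ copies of $\zeta_2$, and so on up to $\zeta_k$. Then $S=\sum_jn_j\,\mathrm{ev}_{\zeta_j}$, where $\mathrm{ev}_\zeta(f):=f(\zeta)$. So $\Phi$ is a polynomial in the $n_j$, and
\[
[n_1\cdots n_k]\,\Phi=k!\,\Lambda_k(\mathrm{ev}_{\zeta_1},\dots,\mathrm{ev}_{\zeta_k}).
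\]
In \eqref{eq:Phi}, let $B_j$ be the set of vertices that $c$ sends to the $j$-th run of indices. No edge goes from a set $B_j$ to an earlier one. Given such sets, there are $\prod_j\Omega_{G_\pi[B_j]}(n_j)$ choices for $c$, an empty set contributing $1$. Therefore
\[
k!\,\Lambda_k(\mathrm{ev}_{\zeta_1},\dots,\mathrm{ev}_{\zeta_k})=\sum_\pi\hbar^{|\pi|}\sum_{(B_1,\dots,B_k)}\prod_j\phi(G_\pi[B_j])\,f_{B_j}(\zeta_j),
\]
where the $B_j$ are now nonempty. By multilinearity we may replace every $\mathrm{ev}_{\zeta_j}$ by an arbitrary $S$. A partition $\rho$ into $k$ blocks has $k!\vol(G_\pi/\rho)$ allowed orderings, which concludes the proof.
\end{proof}

\begin{remark}[Connection with triangular models]
The Schur decomposition was applied to mixed traces in \cite{EP06}. The disk formula \eqref{eq:disk} has the shape of the moment formula of Dykema and Haagerup for DT-operators \cite{DH04}, with $m_{p,q}$ in place of the moments of the diagonal part.
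\end{remark}

\subsection{Cumulants of eigenvalue sums}\label{sub:eig}

\begin{proposition}\label{prop:M}
For all $m\geq1$, we have $\kappa(S(f_1),\dots,S(f_m))=\hbar^{m-2}\cM(f_1,\dots,f_m)$. In particular, $\cM$ is symmetric.
\end{proposition}

\begin{proof}
Write $\det_NA:=\det(A_{ij})_{0\leq i,j<N}$. Up to a constant factor, $\prod_{i<j}|\lambda_i-\lambda_j|^2$ equals $\det(Q_i(\bar\lambda_k))\det(P_j(\lambda_k))$. Andr\'eief's identity and Proposition~\ref{prop:mat} thus give
\begin{equation}\label{eq:andreief}
\EE_V\prod_{k=1}^Nf(\lambda_k)=\det\nolimits_N\hat f.
\end{equation}
Take $f=\prod_i(1+\epsilon_if_i)$ with $\epsilon_i^2=0$. Then $\prod_kf(\lambda_k)=\exp\sum_i\epsilon_iS(f_i)$, so our cumulant is $[\epsilon_1\cdots\epsilon_m]\log\det_N\hat f$.

We now factorize $\hat f$. Let $c_B$ be the operator given by the sum over $H$ in \eqref{eq:merge}. The same sum over all directed graphs on $B$ equals $1$. Classify these graphs by the set $C$ of vertices having a directed path to $\max B$. No edge enters $C$, and the edges ending outside $C$ are unconstrained. Hence
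\[
1=\sum_{\max B\in C\subseteq B}c_C\prod_{i\in B\setminus C,\ j\in C}q_{ij}.
\]
Apply this to $\prod_{i\in B}f_i(\xi_i,\eta_i)$ and identify the variables. The Leibniz rule gives
\[
f_B=\sum_{\max B\in C\subseteq B}\hbar^{|C|-1}f_{B\setminus C}\diamond f_{[C]}.
\]
Iterating and using \eqref{eq:reorder}, we obtain
\[
\hat f=\prod_{B\neq\emptyset}\big(1+\hbar^{|B|-1}\epsilon_B\,\hat f_{[B]}\big),\qquad \epsilon_B:=\prod_{i\in B}\epsilon_i.
\]
This is a $\star$-product ordered by increasing $\max B$. Ties do not matter, since $\epsilon_B\epsilon_{B'}=0$ when $B$ meets $B'$.

The coefficient of $\epsilon_1\cdots\epsilon_m$ in $\log\det_N\hat f$ is thus a sum over set partitions $\{B_1,\dots,B_k\}$. By Proposition~\ref{prop:walks} of the appendix, each contributes $\hbar^{m-k}\hbar^{k-2}\,\cT(f_{[B_1]},\dots,f_{[B_k]})$.
\end{proof}

\subsection{Proofs of the enumeration formulas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
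Since $S(V)$ depends only on $D$, we have $\EE_V\prod_i\Tr w_i=\EE_V\Phi$. Insert Proposition~\ref{prop:Phi} and expand moments into cumulants:
\[
\EE_V\prod_{B\in\rho}S(f_B)=\sum_{\tau\geq\rho}\ \prod_{C\in\tau}\kappa\big(S(f_B):B\in\rho,\ B\subseteq C\big).
\]
As $\vol$ is multiplicative on disjoint unions, the term indexed by $(\pi,\rho,\tau)$ factorizes over the connected components of $G_\pi/\tau$. These components partition the $n$ polygons, and the same expansion holds for every subfamily of the words. By the moment--cumulant relation, $\kappa(\Tr w_1,\dots,\Tr w_n)$ is the sum of the connected terms, which are those where $(\pi,\tau)$ is a skeleton.

By Proposition~\ref{prop:M} and \eqref{eq:wick}, such a term enters $F$ with $\hbar$ raised to the power
\[
|\pi|+|\rho|-2|\tau|-n+2=2g(\pi,\tau)-\nu(\pi)+|\rho|.
\]
This proves \eqref{eq:main}. If $G$ is disconnected, then $N^2$ divides $\Omega_G$ and $\phi(G)=0$. So Lemma~\ref{lem:genus} applies to every nonzero term, and the exponent is at least $g(\pi,\tau)\geq0$.

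For monochromatic words we have $\Tr w_i=S(\bar w_i)$, so $F=\cM(\bar w_1,\dots,\bar w_n)$. If $|B|\geq2$, every graph $H$ in \eqref{eq:merge} has an edge $(i,r)$ with $i<r=\max B$. Its factor $1-q_{ir}$ gives zero unless $w_i$ is white and $w_r$ is black, which our ordering excludes. Hence $\cM=\cT$ in this case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Set $\hbar=0$ in Theorem~\ref{thm:main}. By the bound just used and Lemma~\ref{lem:genus}, only the terms with $g(\pi,\tau)=0$ and $|\rho|=\nu(\pi)$ remain. Their coefficient is $\vol(G_\pi)$.

In \eqref{eq:T} only trees remain. Moreover $\nabla_i$ becomes $\partial_t$ and $K_{ij}$ becomes $\sum_hh(z_i/z_j)^h$, which gives \eqref{eq:T0}. For one argument, $\cT(\xi^p\eta^q)$ becomes
\[
\frac1{p+1}\sum_{h\in\Z}h\,\big([z^{-h}]y\big)\big([z^h]x^{p+1}y^q\big)=-\frac1{p+1}[z^0]\,x^{p+1}y^q\,z\partial_zy=m_{p,q}.
\]
In \eqref{eq:merge} only trees directed towards $r=\max B$ remain, with $\partial_{\xi_i}\partial_{\eta_j}$ on each edge $(i,j)$. For $|B|\geq2$, Cayley's formula sums these operators to $\partial_{\eta_r}(\sum_{j\in B}\partial_{\eta_j})^{|B|-2}\prod_{i\neq r}\partial_{\xi_i}$. Thus $f_{[B]}$ becomes $f^0_{[B]}$, and $\cM$ becomes $\cM_0$.
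\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
With bounded degrees, $\sx$ and $\sy$ are Laurent polynomials in $z$, so all sums in \eqref{eq:T} are finite. By Proposition~\ref{prop:expand} and induction, the coefficients of $x_m,y_m$ are polynomials of the stated kind. It remains to extract $\hbar^{2g}$ in \eqref{eq:main}. For $g=0$, Lemma~\ref{lem:genus} shows that \eqref{eq:planar} uses $\cT_0$ with at most $n$ arguments.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:bij}]
It remains to prove \eqref{eq:acc}. Identity \eqref{eq:andreief} also holds for $V^\epsilon$. At first order it gives $\EE_{V^\epsilon}S(\bar w_1)=\sum_{i=0}^{N-1}A_{ii}$, where $A$ is $\widehat{\bar w_1}$ computed with the potential $V^\epsilon$. By Proposition~\ref{prop:M}, the coefficient of $\epsilon_2\cdots\epsilon_n$ on the left is $\hbar^{-1}\cM(\bar w_1,\dots,\bar w_n)$. Subtracting the identities for $N+1$ and $N$ gives
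\[
\frac{\cM|_{t+\hbar}-\cM|_t}{\hbar}=[\epsilon_2\cdots\epsilon_n][z^0]A.
\]
Now set $\hbar=0$ and apply Proposition~\ref{prop:acc}.
\end{proof}

\begin{remark}[Connection with the Collet--Fusy formula]
For bipartite maps, $x=z^{-1}+Rz$ for a series $R$. Take four boundaries $X^2$. Two trees contribute to \eqref{eq:T0}: the path $1,2,3,4$ and the star centered at $3$. Their sum is $32R^2(\partial_tR)^2+8R^2\partial_t^2(R^2)=4\,\partial_t^2(R^4)$, in agreement with \cite{CF12}.
\end{remark}

\section{All-perimeter generating functions}\label{sec:alg}

We prove Theorem~\ref{thm:alg} by closing Tutte's equations with a single catalytic variable. For alternating boundaries, such equations appear in \cite{BC21,Che26}. Here the unknowns are matrices, indexed by the states of an automaton that reads the boundary.

We use the following case of Popescu's nested approximation theorem \cite{Pop86}. Its relevance to catalytic equations \cite{BJ06} is known, see \cite{NY25}.

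\begin{theorem}[Popescu]\label{thm:pop}
Consider a finite system of polynomial equations whose coefficients are algebraic series in $\K[[s,u]]$. Suppose that it has a solution in $\K[[s,u]]$ in which some specified unknowns do not depend on $u$. Then it has a solution by algebraic series with the same property.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume $\Delta\geq1$. Add a weight $s$ per edge, and let $t,t_d^\circ,t_d^\bullet$ be elements of $\K$. We claim that $F_g(R_1,\dots,R_n)\in\K[[s]]$ is algebraic over $\K(s)$.

The theorem follows from this claim, applied to the field $\K(t,t_d^\circ,t_d^\bullet)$. Indeed, clear denominators in an annihilating polynomial and remove any factor $s-1$. We may then set $s=1$, since each monomial in $t,t_d^\circ,t_d^\bullet$ comes with a single power of $s$.

We prove the claim by induction on $2g+n$, for all fields at once.

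\emph{Tutte's equation.} Let $J=(w_2,\dots,w_n)$. The first side of a boundary $Yw$ is glued to an inner face, to the same boundary, or to another boundary. Removing that edge gives
\begin{multline}\label{eq:tutte}
F_g(Yw,J)=s\sum_dt_d^\circ F_g(X^{d-1}w,J)+s\sum_{w=w'Xw''}\Psi(w',w'')\\
+s\sum_{i=2}^n\ \sum_{w_i=w'Xw''}F_g(w''w'w,\,J\setminus w_i),
\end{multline}
where $F_{-1}=0$ and
\[
\Psi(w',w''):=F_{g-1}(w',w'',J)+\sum_{g'+g''=g}\ \sum_{J'\sqcup J''=J}F_{g'}(w',J')\,F_{g''}(w'',J'').
\]
The same equation holds with letters and colors exchanged. By linearity we now take $J=(R_2,\dots,R_n)$.

\emph{A closed system.} Write $R_1=\alpha\bR\beta$ with $\bR:=\sum_w\mu(w)\,w$. After adding a zero diagonal block to $\mu_X:=\mu(X)$ and $\mu_Y:=\mu(Y)$, we may assume that one entry of $\bR$ is the empty word. Let $U:=\sum_{k\geq0}u^kX^k$, which is rational over $\K(u)$. Our unknowns are the matrices
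\[
H_j:=F_g(U\bR Y^j,J)\quad(0\leq j\leq\Delta),\qquad H_*:=F_g(XU\bR,J),
\]
with entries in $\K[u][[s]]$. Call a series \emph{known} if it lies in $\K[u][[s]]$ and is algebraic over $\K(s,u)$.

Splitting at a letter $X$ in all possible ways turns $\bR$ into $\bR\mu_X\otimes\bR$, and $U$ into $uU\otimes U$. Splitting $\bR$ at a letter $Y$ gives $\bR\mu_Y\otimes\bR$. Similar finite expansions hold for each $R_i$, and products of rational series are rational. So the last sum of \eqref{eq:tutte} contributes known series, by the induction hypothesis over $\K(u)$.

Let $\mathrm Df:=(f-f|_{u=0})/u$, so that $X^kU=\mathrm D^kU$. Extend $\Psi$ bilinearly, multiplying matrices in the order written. Using \eqref{eq:tutte} and the invariance of $F_g$ under rotation of a word, we get, for $1\leq j\leq\Delta$,
\begin{align*}
H_j&=s\Big(\sum_dt_d^\circ\,\mathrm D^{d-1}H_{j-1}+u\,\Psi(U,U\bR Y^{j-1})+\Psi(U\bR\mu_X,\bR Y^{j-1})+\text{known}\Big),\\
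H_*&=s\Big(\sum_dt_d^\bullet H_{d-1}+\Psi(U\bR\mu_Y,\bR)+\text{known}\Big).
\end{align*}
Moreover, $U\bR=uXU\bR+I+\mu_XX\bR+\mu_YY\bR$ gives
\[
H_0=uH_*+F_g(\varnothing,J)\,I+\mu_XH_*|_{u=0}+\mu_YH_1|_{u=0}.
\]
Each factor occurring in a term $\Psi$ is of one of two kinds. It may have a smaller value of $2g+n$, in which case it is known. Otherwise it has the form $F_g(\,\cdot\,,J)$, and it is a linear combination of entries of the $H_j$ and $H_j|_{u=0}$. Note that $F_g(U,J)$ is an entry of $H_0$.

\emph{Conclusion.} Substitute the equations for $H_*$ and $H_1$ into that for $H_0$. The vector $\bH$ of all unknown entries then satisfies
\[
\bH=\mathbf c+s\,\mathbf Q\big(\bH,\mathrm D\bH,\dots,\mathrm D^{\Delta-1}\bH,\bH|_{u=0}\big),
\]
where $\mathbf c$ is constant and $\mathbf Q$ is polynomial with known coefficients. By induction on the order in $s$, this system has only one solution over $\K[[s,u]]$. Writing $\bH=\sum_{k<\Delta}u^k\mathbf h_k(s)+u^\Delta\mathbf h(s,u)$ turns it into a polynomial system in the $\mathbf h_k$ and $\mathbf h$. Theorem~\ref{thm:pop} provides an algebraic solution, which must yield $\bH$ by uniqueness. Hence $F_g(R_1,J)=\alpha H_0|_{u=0}\,\beta$ is algebraic.
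\end{proof}

\begin{remark}[Context-free boundary conditions]
The theorem fails for the unambiguous context-free language $\{(XY)^k(YX)^k:k\geq0\}$, already for disks without inner faces. Such disks are plane trees, and the two sides of an edge enclose as many letters $X$ as letters $Y$. So the two halves of the word are glued separately, each in $\mathrm{Cat}_k$ ways. The generating function is $\sum_k\mathrm{Cat}_k^2\,t^{2k+1}$. It is transcendental, because $\mathrm{Cat}_k^2\sim16^k/(\pi k^3)$ and a negative integer exponent cannot occur for an algebraic series \cite[Section~VII.7]{FS09}.
\end{remark}

\section{Conclusion}\label{sec:conc}

The two slice series of \cite{AB25} determine explicitly the generating functions of hypermaps in every genus, with any number of arbitrary boundaries. Proposition~\ref{prop:acc} and formula \eqref{eq:int} give a bijective solution of the planar problem. Our proofs of the closed formulas \eqref{eq:planar}, \eqref{eq:mono} and \eqref{eq:main} are not bijective. Since the tree sum \eqref{eq:T0} has only nonnegative terms, it is the natural first candidate for a bijective proof. We also leave open the determination of the algebraic curves whose existence follows from Theorem~\ref{thm:alg}.

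\appendix

\section{Generating functions of closed walks}\label{app}

This appendix proves the determinant expansion used in Proposition~\ref{prop:M}. It is a sum over closed walks on $\Z$, whose positions are constrained to lie on prescribed sides of the level $N$. Passing from such cycles to connected graphs through the Cauchy determinant is a form of the boson--fermion correspondence. Graph sums of this kind were obtained for weighted Hurwitz numbers in \cite{BDKS22}.

\begin{proposition}\label{prop:walks}
For $t=N\hbar$, $k\geq1$ and $A_i=\hat f_i$, we have
\[
[\theta_1\cdots\theta_k]\log\det\nolimits_N\big((1+\theta_1A_1)\star\cdots\star(1+\theta_kA_k)\big)=\hbar^{k-2}\,\cT(f_1,\dots,f_k).
\]
\end{proposition}

\begin{proof}
Call the left-hand side $L$, and let $\Pi$ be the projector on indices smaller than $N$. Expanding $\log\det=\Tr\log$ gives
\[
L=-\sum_{(I_1,\dots,I_l)}\Tr\big((-\Pi)A_{I_1}\cdots(-\Pi)A_{I_l}\big).
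\]
The sum is over cyclically ordered set partitions of $\{1,\dots,k\}$, and $A_I$ is the product of the $A_i$, $i\in I$, in increasing order. Group the terms by the cyclic permutation $\sigma$ obtained by reading all the indices. A descent of $\sigma$ must carry a factor $-\Pi$, while an ascent carries either $1$ or $-\Pi$. Hence
\begin{equation}\label{eq:cyc}
L=-\sum_{\sigma\text{ a }k\text{-cycle}}\Tr\big(A_1\,\Pi_{1,\sigma(1)}\,A_{\sigma(1)}\,\Pi_{\sigma(1),\sigma^2(1)}\cdots\big),\qquad \Pi_{i,j}:=\mathbf 1_{i<j}-\Pi.
\end{equation}

Suppose that $k\geq2$. Every cycle has an ascent, so some index in the trace is at least $N$. Since $A_i\in\cL^+$, a nonnegative index can only be followed by nonnegative ones. We may therefore let all indices range over $\Z$. Write $N+m_i$ for the row index of $A_i$, so that
\[
(A_i)_{N+m_i,\,N+m_{\sigma(i)}}=[z_i^0]\,z_i^{m_{\sigma(i)}-m_i}E_i^{m_i}A_i(z_i).
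\]
If $j=\sigma(i)$, the index $m_j$ contributes $(E_jz_i/z_j)^{m_j}$. It is summed over $m_j\geq0$ if $i<j$, and over $m_j<0$ with a minus sign if $i>j$. In both cases the result is the expansion of
\[
C_{ij}:=\frac1{1-E_jz_i/z_j}
\]
in powers of $z_1/z_2,\dots,z_{k-1}/z_k$. Thus
\[
L=[z_1^0\cdots z_k^0]\Big(-\sum_\sigma\prod_iC_{i,\sigma(i)}\Big)\prod_iA_i(z_i).
\]

Treat the $E_i$ as commuting variables and put $C_{ii}:=1/(1-E_i)$. For $i<j$ we have $-C_{ij}C_{ji}=K_{ij}$. The Cauchy determinant formula gives
\[
\det(-C)=\prod_i(-C_{ii})\prod_{i<j}\Big(1-\frac{C_{ij}C_{ji}}{C_{ii}C_{jj}}\Big)
=\prod_i\frac1{E_i-1}\prod_{i<j}\big(1+(E_i-1)(E_j-1)K_{ij}\big),
\]
and likewise for every principal minor. The left side is a sum over permutations, with a sign $-1$ per cycle. The right side is a sum over simple graphs. Taking connected parts, we get
\[
-\sum_{\sigma\text{ a }k\text{-cycle}}\prod_iC_{i,\sigma(i)}=\sum_{\Gamma\text{ connected}}\ \prod_{\{i<j\}\in\Gamma}K_{ij}\prod_i(E_i-1)^{\deg(i)-1}.
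\]
Since $E_i-1=\hbar\nabla_i$ and $\sum_i(\deg(i)-1)=k-2+2(|\Gamma|-k+1)$, this proves the case $k\geq2$.

For $k=1$ we have $L=\Tr\Pi A_1$. Let $\tilde f:=\int_0^\xi f_1\,d\xi$ and $A:=\hat{\tilde f}$. By \eqref{eq:reorder}, $\hbar A_1=\sy\star A-A\star\sy$. Since $\Tr\Pi\sy\Pi A=\Tr\Pi A\Pi\sy$, we obtain
\[
\hbar L=\Tr\big(\sy(1-\Pi)A\Pi\big)-\Tr\big(A(1-\Pi)\sy\Pi\big).
\]
By \eqref{eq:cyc} and the case $k=2$, this equals $\cT(\eta,\tilde f)-\cT(\tilde f,\eta)=\cT(f_1)$.
\end{proof}

\end{document}
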